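\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ho}{\hat{\omega}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\begin{document}

\title{Optimal inequalities between the ordinary and uniform exponents of inhomogeneous approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rate of approximation in Kronecker's theorem is measured by the ordinary and uniform exponents $\omega$ and $\ho$ of Y.~Bugeaud and M.~Laurent. We solve the inhomogeneous form of a problem of V.~Jarn\'ik by finding all possible pairs $(\ho,\omega)$, both for simultaneous approximation and for one linear form, in every dimension. This was known only for almost every target. For $n$ affine forms in $m$ variables we prove that $(g+\dots+g^n)^{-1}\le\ho\le g+\dots+g^m$, where $g=\omega/\ho$, and that both bounds are attained for every $g$. If the two exponents are equal, positive and finite, their value is a fraction with numerator at most $m$ and denominator at most $n$.
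\end{abstract}

\section{Introduction}

V.~Jarn\'ik \cite{Jar} discovered that a large uniform exponent of homogeneous approximation forces the ordinary exponent to be larger still. The exact form of this relation, for a vector or a linear form, was found in dimension two by Jarn\'ik and M.~Laurent \cite{Lau}, in dimension three by N.~Moshchevitin \cite{Mos} and by W.~M.~Schmidt and L.~Summerer \cite{SS}, and in every dimension by A.~Marnat and N.~Moshchevitin \cite{MM}. Here we answer the same question for inhomogeneous approximation. The answer is Theorem~\ref{T1} below, and Theorems~\ref{T2} and~\ref{T3} deal with systems of forms.

Let $\Theta$ be a real matrix with $n$ rows and $m$ columns, and let $\eta\in\R^n$ be a target. We write $|\cdot|$ for the supremum norm and $\|\cdot\|$ for the distance to the nearest integer vector. The function
\[
\psi(t)=\min_{x\in\Z^m,\ |x|\le t}\|\Theta x-\eta\|
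\]
defines the ordinary and uniform exponents of Bugeaud and Laurent \cite{BL},
\[
\omega=\omega(\Theta,\eta)=\limsup_{t\to\infty}\frac{-\log\psi(t)}{\log t},
\qquad
\ho=\ho(\Theta,\eta)=\liminf_{t\to\infty}\frac{-\log\psi(t)}{\log t}.
\]
Taking $\eta=0$ and excluding $x=0$ gives the homogeneous exponents $\omega(\Theta)$ and $\ho(\Theta)$.

We call $\Theta$ \emph{non-degenerate} if $\|\Theta x\|$ and $\|\Theta^\top y\|$ are positive for all non-zero integer vectors $x$ and $y$. For a row or a column, this means that the entries and $1$ are linearly independent over $\Q$. For a non-degenerate matrix, Kronecker's theorem gives $\psi(t)\to0$ for every target.

The inequalities of Marnat and Moshchevitin concern non-degenerate rows and columns. With $g=\omega(\Theta)/\ho(\Theta)$ they read
\begin{equation}\label{MM}
\ho(\Theta)\le 1+g+\dots+g^{m-1}\quad(n=1),
\qquad
\frac1{\ho(\Theta)}\ge 1+g^{-1}+\dots+g^{1-n}\quad(m=1).
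\end{equation}
Another proof of the second one is due to Nguyen, Po\"els and Roy \cite{NPR}. Bugeaud and Laurent \cite{BL} proved that
\begin{equation}\label{BL}
\omega(\Theta,\eta)\ge\frac1{\ho(\Theta^\top)},\qquad
\ho(\Theta,\eta)\ge\frac1{\omega(\Theta^\top)},
\end{equation}
with equality for almost all $\eta$.

For rows and columns, \eqref{MM} and \eqref{BL} thus settle our question at almost every target. They do not bound $\omega/\ho$ at the remaining targets, which include all those with $\ho>m/n$. Much is known about the measure and dimension of sets defined by uniform inhomogeneous approximation, see \cite{KL,KW,MN,KN}. However, for $m+n\ge3$ we know of no earlier non-trivial bound for $\omega/\ho$ in the range $\ho>m/n$.

Our main result covers all targets.

\begin{thm}\label{T1}
Suppose that $\min(m,n)=1$, and let $\alpha>0$ and $g\ge1$ be real numbers. There exist a non-degenerate $\Theta$ and a target $\eta$ with $\ho=\alpha$ and $\omega=g\alpha$ if and only if
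\begin{align}
g^{-1}+g^{-2}+\dots+g^{-m}&\le\ \alpha\ \le g+g^2+\dots+g^m &&\text{when } n=1,\label{row}\\
g^{-1}+g^{-2}+\dots+g^{-n}&\le 1/\alpha\le g+g^2+\dots+g^n &&\text{when } m=1.\label{col}
\end{align}
The other pairs $(\ho,\omega)$ that occur for non-degenerate $\Theta$ are exactly the pairs $(\alpha,\infty)$ with $0\le\alpha\le\infty$ and the pairs $(0,\beta)$, where $\beta\ge1$ if $n=1$ and $\beta\ge0$ if $n\ge2$.
\end{thm}

At almost every target, the left inequality in \eqref{row} and the right inequality in \eqref{col} reduce to \eqref{MM}. The other two inequalities govern the range $\ho>m/n$.

For arbitrary $m$ and $n$ we introduce the intervals
\[
I_{m,n}(g)=\left[\frac{1-g^{-m}}{g^n-1},\ \frac{g^m-1}{1-g^{-n}}\right]\quad(g>1),
\qquad I_{m,n}(1)=\left\{\frac mn\right\}.
\]
Each of the conditions \eqref{row} and \eqref{col} says that $\alpha\in I_{m,n}(g)$. Let $g_0=1.3247\ldots$ be the real root of $g^3=g+1$.

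\begin{thm}\label{T2}
Let $m,n\ge1$.
\begin{enumerate}
\item[(i)] For every pair $(\Theta,\eta)$ with $0<\ho\le\omega<\infty$, the ratio $g=\omega/\ho$ satisfies
\begin{equation}\label{gen}
\frac1{g+g^2+\dots+g^n}\le\ho\le g+g^2+\dots+g^m.
\end{equation}
\item[(ii)] For every $g\ge1$, both bounds in \eqref{gen} are attained. For $g\ge g_0$, so is every value between them.
\item[(iii)] For every $g\ge1$ there is a non-degenerate $\Theta$ with the following property. For each $\alpha\in I_{m,n}(g)$, some target has $\ho=\alpha$ and $\omega=g\alpha$.
\end{enumerate}
\end{thm}

By (i) and (iii), the infimum of $\omega$ for a given $\ho$ is asymptotic to $\ho^{1+1/m}$ as $\ho\to\infty$, whether or not degenerate matrices are admitted. Applying (i) to $\Theta^\top$ and a generic target, we also see that the first inequality in \eqref{MM} holds for any number of rows, provided that $\omega(\Theta)<\infty$.

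Some restriction on $g$ is needed in the second assertion of (ii), as the case $g=1$ shows.

\begin{thm}\label{T3}
Let $m,n\ge1$ and $0<\alpha<\infty$. There is a pair $(\Theta,\eta)$ with $\ho=\omega=\alpha$ if and only if $\alpha=\mu/\nu$ for some integers $1\le\mu\le m$ and $1\le\nu\le n$.
\end{thm}

The same fractions appear as exceptional exponents in the dimension formula of Kim and Neckrasov \cite{KN}.

Two questions remain open when $m,n\ge2$. We do not determine all the intermediate values of $\ho$ for $1<g<g_0$. Also, our examples for (ii) have zero rows or columns, and we do not determine the exact extreme values among non-degenerate matrices.

The obstacle to using \eqref{MM} is that $\omega(\Theta,\eta)$ gives no upper bound for the homogeneous exponents. For instance, a Liouville number has $\omega=1$ at almost every target. So we cannot work with the best approximations of $\Theta$. In Section~\ref{tools} we attach to the target two other families of vectors, one for $\Theta$ and one for $\Theta^\top$. After an example in Section~\ref{example}, we prove the inequalities in Section~\ref{any}, by counting integer combinations of these vectors and by estimating the heights of their spans. Section~\ref{equal} treats equal exponents. All the existence statements come from one explicit recurrence, studied in Section~\ref{constr}.

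\section{Main tools}\label{tools}

\subsection{Differences of best approximations}

\begin{defn}
Let $\tau>0$ and $\gamma>1$. A real matrix $M$ has \emph{property} $A(\tau,\gamma)$ if for every large $T$ there is an integer vector $z$ with
\[
|z|\le T,\qquad T^{-\gamma\tau}\le\|Mz\|\le T^{-\tau}.
\]
It has \emph{property} $B(\tau,\gamma)$ if there are an unbounded sequence $1<T_1<T_2<\cdots$ and non-zero integer vectors $z_k$ with
\[
T_{k+1}\le T_k^\gamma,\qquad |z_k|\asymp T_k,\qquad \|Mz_k\|\ll T_{k+1}^{-\tau}.
\]
\end{defn}

Implied constants never depend on the index $k$. For a row, property $A$ is a hypothesis of the type used in Nesterenko's linear independence criterion \cite{Nes}.

In the next two lemmas we fix a pair $(\Theta,\eta)$ and real numbers
\begin{equation}\label{ab}
0<a<\ho\le\omega<b,\qquad \gamma=b/a.
\end{equation}
Since the inequalities are strict, for every constant $C\ge1$ we have
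\begin{equation}\label{psi}
Ct^{-b}\le\psi(t)\le C^{-1}t^{-a}\qquad\text{for all large } t.
\end{equation}

\begin{lem}\label{primal}
The matrix $\Theta$ has properties $A(a/\gamma,\gamma)$ and $B(a/\gamma,\gamma)$.
\end{lem}

\begin{proof}
Let $x(t)$ be a vector realizing the minimum $\psi(t)$. For large $T$, \eqref{psi} gives
\[
2T^{-a}\le\psi(T^{1/\gamma})\le\tfrac12T^{-a/\gamma},\qquad \psi(T/2)\le T^{-a}.
\]
Hence $z=x(T^{1/\gamma})-x(T/2)$ satisfies $|z|\le T$ and $T^{-a}\le\|\Theta z\|\le T^{-a/\gamma}$. This is property $A$.

The step function $\psi$ is positive and tends to $0$. Let $T_1<T_2<\cdots$ be its sufficiently large points of discontinuity. Then $|x(T_k)|=T_k$. As $\psi$ is constant on $[T_k,T_{k+1})$, we have $T_k^{-b}\le\psi(T_k)\le T_{k+1}^{-a}$, and so $T_{k+1}\le T_k^\gamma$. The vectors $z_k=x(T_k)-x(T_k/2)$ satisfy $|z_k|\asymp T_k$ and
\[
\|\Theta z_k\|\le2\psi(T_k/2)\le T_k^{-a}\le T_{k+1}^{-a/\gamma}.\qedhere
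\]
\end{proof}

\subsection{Transference}

For all $y\in\Z^n$ and $t>0$, the identity $y\cdot\eta=(\Theta^\top y)\cdot x-y\cdot(\Theta x-\eta)$ gives
\begin{equation}\label{easy}
\|y\cdot\eta\|\le mt\,\|\Theta^\top y\|+n|y|\,\psi(t).
\end{equation}
We use the classical converse \cite[Chapter V, Theorem XVII]{Cas}. There is a constant $\kappa=\kappa(m,n)>0$ such that, for $X>1$ and $Z>0$, the condition
\begin{equation}\label{cassels}
\|y\cdot\eta\|\le\kappa^{-1}\max\bigl(X\|\Theta^\top y\|,\ Z|y|\bigr)\qquad\text{for all } y\in\Z^n
\end{equation}
implies $\psi(X)\le Z$.

\begin{lem}\label{dual}
The matrix $\Theta^\top$ has properties $A(1/b,\gamma)$ and $B(1/b,\gamma)$.
\end{lem}

\begin{proof}
Put
\[
S=\{y\in\Z^n:\|y\cdot\eta\|\ge1/4\},\qquad
\psi^*(T)=\min_{y\in S,\ |y|\le T}\|\Theta^\top y\|.
\]
We claim that for large $T$ this minimum exists and
\begin{equation}\label{psistar}
T^{-1/a}\le\psi^*(T)\le T^{-1/b}.
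\end{equation}

Take $X=\kappa T^{1/b}$ and $Z=\kappa/T$. By \eqref{psi} we have $\psi(X)>Z$, so \eqref{cassels} fails. Thus some $y\in\Z^n$ satisfies
\[
\delta:=\|y\cdot\eta\|>\max\bigl(T^{1/b}\|\Theta^\top y\|,\ |y|/T\bigr).
\]
For $N=\lfloor1/(2\delta)\rfloor$ we have $1/4\le N\delta\le1/2$. Therefore $Ny\in S$, $|Ny|\le T$ and $\|\Theta^\top Ny\|\le T^{-1/b}$. This proves the upper bound.

For the lower bound, apply \eqref{easy} with $y\in S$, $|y|\le T$ and $t=T^{1/a}/(8m)$. By \eqref{psi} the last term is at most $1/8$, so $\|\Theta^\top y\|\ge T^{-1/a}$.

Property $A$ follows at once from \eqref{psistar}. For property $B$, let $T_k$ run through the large points of discontinuity of $\psi^*$, and let $z_k$ realize $\psi^*(T_k)$. Then $|z_k|=T_k$ and $T_k^{-1/a}\le\|\Theta^\top z_k\|\le T_{k+1}^{-1/b}$, which also gives $T_{k+1}\le T_k^\gamma$.
\end{proof}

\subsection{Key lemma}

Vectors whose errors have different sizes have many distinct integer combinations, and a cube of $\Z^m$ has limited room for them.

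\begin{lem}\label{key}
Let $1\ge L_0>L_1>\dots>L_K>0$. Suppose that $z_1,\dots,z_K\in\Z^m$ satisfy $\|\Theta z_k\|=L_k$ and $|z_k|\le e^{h_k}$. Then for every $h\ge\max_k h_k$,
\[
\sum_{k=1}^K\min\Bigl(\log\frac{L_{k-1}}{L_k},\ h-h_k\Bigr)\le m(h+\log2)+K\log(2K).
\]
\end{lem}

\begin{proof}
Put $B_k=\frac1{2K}\min(L_{k-1}/L_k,\ e^{h-h_k})$, and consider the sums $\sum c_kz_k$ with integers $0\le c_k\le B_k$. They all have norm at most $e^h/2$.

These sums are distinct. Otherwise $\sum d_kz_k=0$ for integers $|d_k|\le B_k$, not all zero. Let $j$ be the least index with $d_j\ne0$. Since $|d_j|L_j\le1/2$, we have $\|\Theta d_jz_j\|=|d_j|L_j\ge L_j$. On the other hand,
\[
\|\Theta d_jz_j\|\le\sum_{k>j}B_kL_k\le\sum_{k>j}\frac{L_{k-1}}{2K}\le\frac{L_j}2,
\]
a contradiction.

There are at least $B_1\cdots B_K$ sums. Hence $B_1\cdots B_K\le(e^h+1)^m\le(2e^h)^m$, and we take logarithms.
\end{proof}

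\subsection{About heights}

The height $H(E)$ of a non-zero rational subspace $E\subset\R^d$ is the Euclidean covolume of $E\cap\Z^d$ in $E$. It is at least $1$. For $\bz\in\Z^d\setminus E$ we have
\begin{equation}\label{height}
H(E+\R\bz)\le H(E)\dist(\bz,E),
\end{equation}
because the right side is the covolume of the sublattice $(E\cap\Z^d)+\Z\bz$.

\section{Example: approximation by the multiples of one number}\label{example}

Let $m=n=1$, and let $\Theta=(\theta)$ with $\theta$ irrational. Suppose that $\theta$ has property $B(\tau,\gamma)$, and let $\bz_k\in\Z^2$ be the point nearest to $z_k(1,\theta)$. For infinitely many $k$ the points $\bz_k$ and $\bz_{k+1}$ are linearly independent. For these $k$,
\[
1\le|\det(\bz_k,\bz_{k+1})|\ll T_{k+1}^{1-\tau},
\]
so $\tau\le1$. Lemmas~\ref{primal} and~\ref{dual} now give $b\ge a^2$ and $b\ge1$. Therefore
\[
\omega\ge\max(\ho^2,1),
\]
which is \eqref{row} for $m=1$.

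In higher dimension, long runs of consecutive vectors may lie in a proper subspace, and a single determinant no longer suffices.

\section{Arbitrary dimension}\label{any}

\subsection{Two propositions}

\begin{prop}\label{PA}
If a matrix with $m$ columns has property $A(\tau,\gamma)$, then
\[
\tau\le1+\gamma+\dots+\gamma^{m-1}.
\]
\end{prop}

\begin{prop}\label{PB}
If a non-degenerate column $\theta\in\R^n$ has property $B(\tau,\gamma)$, then
\[
\tau\,(1+\gamma^{-1}+\dots+\gamma^{1-n})\le1.
\]
\end{prop}

These statements extend \eqref{MM} to vectors which need not be best approximations. The proof of Proposition~\ref{PB} uses the heights of subspaces spanned by consecutive vectors. That approach is the one of \cite{MM} and \cite{NPR}, and the induction on the dimension is close to Nesterenko's \cite{Nes}. We first deduce our inequalities and then prove the two propositions.

\subsection{Proof of the inequalities in Theorems \ref{T1} and \ref{T2}}

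Suppose that $0<\ho\le\omega<\infty$, and take $a,b,\gamma$ as in \eqref{ab}. Note that $1/b=1/(a\gamma)$. By Lemmas~\ref{primal} and~\ref{dual}, Proposition~\ref{PA} applies to $\Theta$ and to $\Theta^\top$. It gives
\[
a\le\gamma+\dots+\gamma^m,\qquad 1/a\le\gamma+\dots+\gamma^n.
\]
Now let $\Theta$ be non-degenerate. Proposition~\ref{PB} applies to $\Theta$ if $m=1$, and to $\Theta^\top$ if $n=1$. It gives respectively
\[
\gamma^{-1}+\dots+\gamma^{-n}\le1/a,\qquad \gamma^{-1}+\dots+\gamma^{-m}\le a.
\]
Letting $a\to\ho$ and $b\to\omega$, we obtain \eqref{row}, \eqref{col} and \eqref{gen}.

Theorem~\ref{T1} contains one more restriction, namely $\omega\ge1$ when $n=1$ and $\ho=0$. Let $\theta$ be an entry of $\Theta$; it is irrational. If $\eta\in\Z\theta+\Z$, then $\omega=\infty$. Otherwise Minkowski's theorem \cite[Chapter III, Theorem II]{Cas} gives infinitely many integers $q$ with $|q|\,\|q\theta-\eta\|<1/4$, so $\omega\ge1$.\qed

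\subsection{Proof of Proposition \ref{PA}}

Call the matrix $\Theta$. Fix $0<\sigma<\tau$ and put $\rho=\tau/\sigma>1$. Starting from a large $h_1$, let $z_k$ be a vector given by property $A$ for $T=e^{h_k}$, and define $h_{k+1}$ by $\|\Theta z_k\|=e^{-\sigma h_{k+1}}$. Then
\[
r_k:=h_{k+1}/h_k\in[\rho,\gamma\rho].
\]
Put
\[
\Delta_k=\sigma(h_{k+1}-h_k),\qquad
\varphi_k(h)=\min\bigl(\Delta_k,\ \max(h-h_k,0)\bigr).
\]
For $h\ge h_1$, apply Lemma~\ref{key} with $L_k=e^{-\sigma h_{k+1}}$ to the indices with $h_k\le h$. There are $O(\log h)$ of them, so
\begin{equation}\label{count}
\sum_{k\ge1}\varphi_k(h)\le mh+O(\sqrt h).
\end{equation}

We average this inequality over all scales. Integration by parts gives
\[
\int_{h_1}^\infty\varphi_k(h)\,\frac{dh}{h^2}
=\int_{h_k}^{h_k+\Delta_k}\frac{dh}h=\log\bigl(1+\sigma(r_k-1)\bigr).
\]
Sum over $k<N$. On $[h_1,h_N]$ we use \eqref{count}, and on $[h_N,\infty)$ we use $\sum_{k<N}\varphi_k\le\sigma h_N$. This yields
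\[
\sum_{k<N}\log\bigl(1+\sigma(r_k-1)\bigr)\le m\log\frac{h_N}{h_1}+O(1)=\sum_{k<N}\log r_k^m+O(1),
\]
with an error bounded independently of $N$.

If $1+\sigma(r-1)>r^m$ held on the whole compact interval $[\rho,\gamma\rho]$, the first sum would exceed the last by a positive multiple of $N-1$. Hence some $r$ in this interval satisfies
\[
\sigma\le\frac{r^m-1}{r-1}\le1+\gamma\rho+\dots+(\gamma\rho)^{m-1}.
\]
It remains to let $\sigma\to\tau$.\qed

\subsection{Proof of Proposition \ref{PB}}

Let $\bz_k\in\Z^{n+1}$ be the point nearest to $z_k(1,\theta)$. Property $B$ gives
\begin{equation}\label{close}
\Bigl|\bz_k-\frac{z_k}{z_{k-1}}\bz_{k-1}\Bigr|
\ll T_{k+1}^{-\tau}+\frac{T_k}{T_{k-1}}T_k^{-\tau}\ll\frac{T_k^{1-\tau}}{T_{k-1}}.
\end{equation}
Fix an index $i$. The points $\bz_k$ with $k\ge i$ span a rational subspace which contains $\lim\bz_k/z_k=(1,\theta)$. So they span $\R^{n+1}$. For $0\le r\le n$, let $k_r$ be the least index for which
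\[
E_r=\langle\bz_i,\bz_{i+1},\dots,\bz_{k_r}\rangle_\R
\]
has dimension $r+1$. Put $s_0=1$ and $s_r=1-\tau(1+\gamma^{-1}+\dots+\gamma^{1-r})$ for $r\ge1$. We show by induction that
\begin{equation}\label{ind}
H(E_r)\ll T_{k_r}^{s_r},
\end{equation}
with a constant independent of $i$. Since $H(E_r)\ge1$ and $i$ is arbitrary, \eqref{ind} implies $s_r\ge0$. The proposition is the inequality $s_n\ge0$.

The case $r=0$ is clear. Assume \eqref{ind} for $r-1$, so that $0\le s_{r-1}\le1$, and write $k=k_r$. Then $k_{r-1}\le k-1$ and $\bz_{k-1}\in E_{r-1}$. By \eqref{height}, \eqref{close} and $T_{k-1}\ge T_k^{1/\gamma}$,
\[
H(E_r)\ll T_{k-1}^{\,s_{r-1}-1}\,T_k^{1-\tau}\le T_k^{\,1-\tau-(1-s_{r-1})/\gamma}=T_k^{s_r}.
\]
This completes the induction.\qed

\section{Equal exponents}\label{equal}

We prove that the condition in Theorem~\ref{T3} is necessary. The argument uses the piecewise linear behaviour of logarithmic covolumes, which is familiar from the parametric geometry of numbers \cite{DFSU}. Here and in Section~\ref{constr} we write $d=m+n$ and
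\[
\Lambda=\{(x,\Theta x+p):x\in\Z^m,\ p\in\Z^n\},\qquad \Gamma=\Lambda-(0,\eta).
\]
Thus $\Lambda$ is a lattice of covolume $1$ in $\R^m\times\R^n$, and $\psi(t)$ is the least value of $|\xi|$ over the points $(x,\xi)\in\Gamma$ with $|x|\le t$.

Suppose that $\ho=\omega=\alpha$. Let $N_h(x,\xi)$ be the Euclidean length of $(e^{-h}x,e^{\alpha h}\xi)$, and extend $N_h$ to exterior powers in the usual way. From $\psi(e^h)=e^{-\alpha h+o(h)}$ we get
\begin{equation}\label{grid}
\min_{\bv\in\Gamma}N_h(\bv)=e^{o(h)}.
\end{equation}

Let $f_1(h)\le\dots\le f_d(h)$ be the logarithms of the successive minima of $\Lambda$ for $N_h$. They are Lipschitz functions. By the Arzel\`a--Ascoli theorem, along some sequence $R\to\infty$ the functions $f_i(Rt)/R$ converge uniformly on $[1,2]$ to continuous functions $F_i(t)$. Choose a point at which the number of non-zero $F_i$ is largest. Near it we find a compact interval $J$ of positive length, a number $\delta>0$ and integers $0\le r\le s\le d$ such that, on $J$,
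\[
F_i<-\delta\quad(i\le r),\qquad F_i=0\quad(r<i\le s),\qquad F_i>\delta\quad(i>s).
\]

\begin{lem}\label{wedge}
For large $R$ in our sequence there are non-zero multivectors $\bw,\bw'$ with $\deg\bw<\deg\bw'$ such that $\log N_h(\bw')-\log N_h(\bw)=o(R)$, uniformly for $h\in RJ$.
\end{lem}

\begin{proof}
For $h\in RJ$, let $E$ and $E'$ be the spans of the points of $\Lambda$ with $N_h\le e^{-\delta R/2}$ and with $N_h\le e^{\delta R/2}$. They have dimensions $r$ and $s$. No successive minimum is near either threshold, so these subspaces are locally constant in $h$, hence constant on $RJ$. Let $\bw$ be the exterior product of a basis of $E\cap\Lambda$, with $\bw=1$ if $r=0$.

If $s>r$, let $\bw'$ be the exterior product of a basis of $E'\cap\Lambda$. By Minkowski's second theorem,
\[
\log N_h(\bw')-\log N_h(\bw)=f_{r+1}(h)+\dots+f_s(h)+O(1)=o(R).
\]

If $s=r$, then $E'=E$. Let $\bv(h)$ realize the minimum in \eqref{grid}. For $h,h'\in RJ$ with $|h-h'|\le1$, the point $\bv(h)-\bv(h')$ of $\Lambda$ has $N_h\le e^{o(R)}$, so it lies in $E$. Hence all the $\bv(h)$ lie in one coset $\bv+E$. Every point of $E$ is within $N_h$-distance $O(e^{-\delta R/2})$ of $E\cap\Lambda$. So the $N_h$-distance from $\bv$ to $E$ differs from the minimum in \eqref{grid} by $O(e^{-\delta R/2})$, and it equals $e^{o(R)}$. We take $\bw'=\bw\wedge\bv$.
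\end{proof}

Split a multivector of degree $j$ into its components in $\bigwedge^\mu\R^m\otimes\bigwedge^\nu\R^n$, where $\mu+\nu=j$, $0\le\mu\le m$ and $0\le\nu\le n$. This shows that the logarithm of its $N_h$-norm is, up to an error bounded in terms of $d$, a maximum of at most $m+1$ affine functions of $h$, with slopes $\alpha\nu-\mu$.

The maxima attached to $\bw$ and $\bw'$ are both affine on some subinterval of $RJ$ of length $\gg R$. There are only finitely many possible slopes, so by Lemma~\ref{wedge} their slopes agree when $R$ is large. Thus
\[
\alpha(\nu'-\nu)=\mu'-\mu,\qquad(\mu'-\mu)+(\nu'-\nu)>0,
\]
with $0\le\mu,\mu'\le m$ and $0\le\nu,\nu'\le n$. As $\alpha>0$, both differences are positive, and $\alpha$ has the required form.\qed

\section{Construction of pairs with given exponents}\label{constr}

For $m=n=1$, the construction below is essentially a continued fraction together with an Ostrowski expansion of the target. In general we use a three-term recurrence of Jacobi--Perron type. Its growth rates are modelled on the regular systems of Schmidt and Summerer \cite{SS}.

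\subsection{The matrix}

Let $4\le A_1\le A_2\le\cdots$ be integers with $\sum1/A_k\le1/2$, and put $A_k=1$ for $k\le0$. Define
\[
U_k=A_{k-m}A_{k-2m}A_{k-3m}\cdots,\qquad V_k=A_kA_{k-n}A_{k-2n}\cdots.
\]
Both sequences are non-decreasing, and for $k\ge0$
\begin{equation}\label{prod}
U_{k+1}\cdots U_{k+m}=A_1\cdots A_k=V_{k-n+1}\cdots V_k.
\end{equation}

\begin{lem}\label{matrix}
There exist a non-degenerate matrix $\Theta$, points $\bz_k=(x_k,\xi_k)\in\Lambda$, and linear forms $\ell_k$ on $\R^d$ with integer values on $\Lambda$, such that for all $k\ge1$
\begin{gather}
|x_k|\le2U_k,\qquad|\xi_k|\le2/V_k,\label{size}\\
|\ell_k(x,\xi)|\ll\frac1{A_k}\Bigl(\frac{|x|}{U_k}+V_k|\xi|\Bigr)\qquad\text{for all }(x,\xi)\in\R^d,\label{form}\\
A_k\,\ell_k(0,\xi_k)=-1+O(1/A_k).\label{pairing}
\end{gather}
\end{lem}

\begin{proof}
We construct $\bz_k$ for $k\ge1-n$ so that
\begin{equation}\label{rec}
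\bz_{k+m}=A_k\bz_k+\bz_{k-n}\qquad(k\ge1).
\end{equation}
Let $x_{1-n}=\dots=x_0=0$, let $x_1,\dots,x_m$ be the standard basis of $\Z^m$, and define the other $x_k$ by \eqref{rec}. Then
\[
\frac{|x_{k+m}|}{U_{k+m}}\le\frac{|x_k|}{U_k}+\frac1{A_k}\,\frac{|x_{k-n}|}{U_{k-n}},
\]
so $|x_k|/U_k\le\prod_{j\ge1}(1+1/A_j)\le2$.

Next write $\xi_k=w_k/V_k$, and let $w_{1-n},\dots,w_0$ be the standard basis of $\Z^n$. For these coordinates, \eqref{rec} becomes
\[
w_k=-w_{k-n}+\varepsilon_kw_{k+m},\qquad\varepsilon_k=V_{k-n}/V_{k+m}\le1/A_k.
\]
To a bounded sequence $w$ with the given initial values, associate the sequence $w'$ with the same initial values and $w'_k=-w'_{k-n}+\varepsilon_kw_{k+m}$. Since $\sum\varepsilon_k\le1/2$, this map is a contraction of ratio $1/2$ for the supremum norm, and $\sup|w'_k|\le1+\frac12\sup|w_k|$. Its fixed point satisfies $|w_k|\le2$. This proves \eqref{size} for all $k\ge1-n$.

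Let $\Theta$ be the matrix with columns $\xi_1,\dots,\xi_m$. Then $\bz_{1-n},\dots,\bz_m$ form a basis of $\Lambda$. By \eqref{rec}, so do any $d$ consecutive points $\bz_k$. Let $\ell_k$ be the coordinate along $\bz_{k-n}$ in the basis $\bz_{k-n},\dots,\bz_{k+m-1}$, that is,
\[
\ell_k(\bv)=\pm\det(\bv,\bz_{k-n+1},\dots,\bz_{k+m-1}).
\]
Expand this determinant, and use \eqref{size}, the monotonicity of $U_k$ and $V_k$, and \eqref{prod}. We get
\[
|\ell_k(x,0)|\ll|x|\,\frac{U_{k+1}\cdots U_{k+m-1}}{V_{k-n+1}\cdots V_k}=\frac{|x|}{U_{k+m}},
\qquad
|\ell_k(0,\xi)|\ll|\xi|\,\frac{U_k\cdots U_{k+m-1}}{V_{k-n+1}\cdots V_{k-1}}=V_{k-n}|\xi|,
\]
which is \eqref{form}. By \eqref{rec}, we have $A_k(0,\xi_k)=-\bz_{k-n}+(x_{k-n},\xi_{k+m})$. Applying $\ell_k$ and using \eqref{size} and \eqref{form}, we obtain \eqref{pairing}.

It remains to check non-degeneracy. If $x\in\Z^m$ and $\Theta x\in\Z^n$, then $(x,0)\in\Lambda$. By \eqref{form} the integers $\ell_k(x,0)$ vanish for large $k$. But $\ell_k,\dots,\ell_{k+d-1}$ are linearly independent, because $\ell_{k+i}(\bz_{k+m+j})$ is $0$ for $0\le j<i<d$ and is $1$ for $j=i$. Hence $x=0$.

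If $y\in\Z^n$ and $\Theta^\top y\in\Z^m$, then the numbers $y\cdot\xi_k$ are integers tending to $0$. They vanish for large $k$, hence by \eqref{rec} for all $k\ge1-n$. So $y=0$.
\end{proof}

\subsection{The target}

\begin{lem}\label{target}
Let $c_k$ be integers with $1\le c_k\le A_k/2$, and put $X_k=c_kU_k$ and $Y_k=V_k/c_k$. Suppose that $X_{k+1}/X_k$ and $Y_{k+1}/Y_k$ tend to infinity. Then the target $\eta=\sum_{k\ge1}c_k\xi_k$ has
\begin{equation}\label{exps}
\ho=\liminf_{k\to\infty}\frac{\log Y_k}{\log X_k},\qquad
\omega=\limsup_{k\to\infty}\frac{\log Y_{k+1}}{\log X_k}.
\end{equation}
\end{lem}

\begin{proof}
The points
\[
\bv_k=\sum_{j=1}^kc_j\bz_j-(0,\eta)=\Bigl(\sum_{j=1}^kc_jx_j,\ -\sum_{j>k}c_j\xi_j\Bigr)
\]
belong to $\Gamma$. By \eqref{size}, for large $k$,
\begin{equation}\label{up}
\psi(3X_k)\le3/Y_{k+1}.
\end{equation}

We claim that, for a small fixed $\delta>0$ and all large $k$,
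\begin{equation}\label{low}
\psi(\delta X_k)>\delta/Y_k.
\end{equation}
Otherwise some $\bv=(x,\xi)\in\Gamma$ has $|x|\le\delta X_k$ and $|\xi|\le\delta/Y_k$. The point $\bv-\bv_{k-1}$ lies in $\Lambda$, and it can be written as
\[
(0,c_k\xi_k)+(x',\xi'),\qquad|x'|\le2\delta X_k,\quad|\xi'|\le2\delta/Y_k.
\]
By \eqref{form} and \eqref{pairing},
\[
\ell_k(\bv-\bv_{k-1})=-\frac{c_k}{A_k}\bigl(1+O(\delta)+O(1/A_k)\bigr).
\]
This integer lies strictly between $-1$ and $0$, which is absurd.

By monotonicity, $\psi\le3/Y_{k+1}$ on $[3X_k,3X_{k+1}]$ and $\psi>\delta/Y_{k+1}$ on $[\delta X_k,\delta X_{k+1}]$. The first estimate shows that the exponents are at least the values in \eqref{exps}. The second shows that they are at most these values.
\end{proof}

\subsection{Choice of the parameters}

\paragraph{Proof of Theorem \ref{T2}(iii).}
Let $g>1$, and take $A_k=\lceil\exp(Cg^k)\rceil$ with a large constant $C$. This fixes $\Theta$. For $0\le s\le1$ take $c_k=\lceil A_k^s/4\rceil$. Then
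\[
\log X_k\sim Cg^k\Bigl(\frac1{g^m-1}+s\Bigr),\qquad
\log Y_k\sim Cg^k\Bigl(\frac1{1-g^{-n}}-s\Bigr),
\]
and both brackets are positive. Lemma~\ref{target} gives
\[
\ho=\frac{(1-g^{-n})^{-1}-s}{(g^m-1)^{-1}+s},\qquad\omega=g\ho.
\]
As $s$ goes from $0$ to $1$, this value of $\ho$ goes from the right end of $I_{m,n}(g)$ to the left end.

For $g=1$, take $A_k=4^k$ and $c_k=1$. The ratios $U_{k+1}/U_k$ and $V_{k+1}/V_k$ tend to infinity, while $\log_4U_k\sim k^2/(2m)$ and $\log_4V_k\sim k^2/(2n)$. Hence $\ho=\omega=m/n$.\qed

\paragraph{End of the proof of Theorem \ref{T1}.}
The pairs satisfying \eqref{row} or \eqref{col} occur by Theorem~\ref{T2}(iii), and $\eta=0$ gives $(\infty,\infty)$. For the other pairs, take $A_k=4^{k!}$ and $c_k=4^{k!-b_k}$ with integers $1\le b_k\le k!$. Then
\[
\log_4X_k=k!-b_k+(1+o(1))(k-m)!,\qquad
\log_4Y_k=b_k+(1+o(1))(k-n)!.
\]
Lemma~\ref{target} applies to each of the following choices, made for large $k$.
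\begin{itemize}
\item For $0<\alpha<\infty$, the choice $b_k\sim\frac\alpha{1+\alpha}k!$ gives $(\ho,\omega)=(\alpha,\infty)$.
\item The choice $b_k\sim k!/\sqrt k$ gives $(0,\infty)$.
\item For $u\ge0$, the choice $b_k=1+\lfloor u\,(k-1)!\rfloor$ gives $(0,u+1)$ if $n=1$, and $(0,u)$ if $n\ge2$.\qed
\end{itemize}

\paragraph{End of the proofs of Theorems \ref{T2} and \ref{T3}.}
The function $\psi$ is unchanged if we add a zero column to $\Theta$, or add a zero row to $\Theta$ and a zero coordinate to $\eta$. So by Theorem~\ref{T2}(iii), every pair $(\alpha,g\alpha)$ with
\[
\alpha\in I_{\mu,\nu}(g),\qquad1\le\mu\le m,\quad1\le\nu\le n,
\]
occurs for matrices with $n$ rows and $m$ columns. For $g=1$ this completes the proof of Theorem~\ref{T3}.

The two bounds in \eqref{gen} are the left end of $I_{1,n}(g)$ and the right end of $I_{m,1}(g)$, so both are attained. Finally let $g\ge g_0$. Then $g^{-1}+g^{-2}\le g$, and therefore
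\[
g^{-1}+\dots+g^{-\mu-1}\le g+\dots+g^\mu\qquad(\mu\ge1).
\]
Thus $I_{\mu,1}(g)$ meets $I_{\mu+1,1}(g)$. Taking reciprocals, $I_{1,\nu}(g)$ meets $I_{1,\nu+1}(g)$. Both chains of intervals start at $I_{1,1}(g)$, so their union is an interval containing the two bounds in \eqref{gen}. This proves Theorem~\ref{T2}(ii).\qed

\end{document}
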